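\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\res{{\rm res}}
\def\Ext{{\rm Ext}}

\title{A Quadratic Lower Bound for Exact Resultant Formulas\\ in Four or More Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In at most three variables the unmixed resultant is the determinant of a matrix whose size is linear in $V$, the degree of the resultant in one of the polynomials. We prove a quadratic lower bound from four variables on. Consider an exact determinantal formula for the resultant of $n+1$ polynomials of degree $d\ge 2n+1$ in $n\ge4$ variables. Assume that its entries are at most linear in one of the polynomials, and that no term in the expansion of the determinant has degree above $V=d^n$ in that polynomial. Then the size is at least $V^2/(2\,n!)$ if $d$ is a prime power, and at least $c_nV^{1.475}$ for all large $d$. More generally, the Chow form of a high Veronese embedding of any smooth variety either has a formula of linear size, coming from a weakly Ulrich line bundle, or satisfies lower bounds of the same order. The obstruction comes from the Galois group of the roots.
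\end{abstract}

\section{Introduction}

Let $f_0,\dots,f_n$ be polynomials in $n$ variables with a common Newton polytope and indeterminate coefficients. Their resultant $\res(f_0,\dots,f_n)$ is homogeneous in the coefficients of each $f_i$. Its degree $V$ in these coefficients is the number of common roots of the other $n$ polynomials. A basic problem of elimination theory is to write the resultant as the determinant of one small matrix, with no extraneous factor.

For $n=1$ this was done by Sylvester and B\'ezout. Khetan did it for all polytopes with $n=2$ \cite{Khe2} and $n=3$ \cite{Khe3}, using the method of Eisenbud and Schreyer \cite{ES}. These matrices have size at most $(n+1)V$. In \cite{Khe3} the case $n\ge4$ is left open.

It is known that the method, applied to line bundles, stops working for dense polynomials of large degree once $n\geq 4$ \cite{WZ,ES}. On the other hand exact formulas do exist in every dimension. For instance, Kaltofen and Koiran \cite{KK} turn Macaulay's quotient of two determinants into one determinant of polynomially larger size, with many constant entries. The question is therefore how large an exact formula has to be.

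\begin{defn}
An \emph{exact formula} is a square matrix $M$, whose entries are complex polynomials in the coefficients of $f_0,\dots,f_n$, such that $\det M$ is a nonzero constant times the resultant. It is \emph{tight} if for every permutation $\pi$ the product $\prod_i M_{i\pi(i)}$ has degree at most $V$ in the coefficients of $f_0$.
\end{defn}

Tightness says that the degree of the determinant in $f_0$ can be read off from the degrees of the entries. This is the usual way of showing that a resultant matrix has no extraneous factor. The formulas of Sylvester, B\'ezout and \cite{WZ,ES,Khe2,Khe3} are tight, with entries at most linear in $f_0$. So are the much larger formulas obtained from homogeneous branching programs (Section \ref{s:examples}). Our main theorem is the following.

\begin{thm}\label{thm1}
Let $n\ge4$, $d\ge 2n+1$ and $V=d^n$. Let $M$ be a tight exact formula of size $m$ for the resultant of $n+1$ polynomials of degree $d$ in $n$ variables. Suppose that the entries of $M$ have degree at most $e$ in the coefficients of $f_0$.
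\begin{enumerate}
\item[(a)] If $d$ is a power of a prime $p>e$, then
$$m\ \ge\ \frac{V^2}{2e\,n!}.$$
\item[(b)] There is a constant $c_n>0$ such that, for all sufficiently large $d$ and all $e\le V/2$,
$$m\ \ge\ c_n\,\frac{V^{1.475}}{e}.$$
\end{enumerate}
\end{thm}

Constant entries are allowed, the entries may have any degree in $f_1,\dots,f_n$, and $M$ is not assumed to come from a sheaf. Theorem \ref{thm1} is a special case of a gap theorem for the Chow forms of smooth varieties, Theorem \ref{thm2} below.

For fixed $f_1,\dots,f_n$ the resultant is a product of $V$ linear forms in $f_0$, and so it is the determinant of a diagonal matrix of size $V$. The lower bound comes from the fact that the Galois group permutes these factors in all possible ways. We show that this symmetry leaves only two possibilities for the cokernel of $M$. One of them forces the existence of a weakly Ulrich line bundle. In the other, the rows of $M$ fall into many layers, and a computation modulo $p$ shows that the layers are large.

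Several of the tools come from earlier work. Describing a cokernel by gluing data on the normalization is standard; see \cite{KV,BD}. Freeness of the cokernel is used for a different lower bound in \cite{She2}. Cutting a computation into layers is the method of Kumar \cite{Kum}, refined in \cite{CKSV,GGIL}. The top Chern class obstruction modulo $p$, and the passage to other degrees by prime gaps, are adapted from the work of Chen and Zhao on the strength of the generic determinant \cite{CZ}. Quadratic lower bounds with no tightness hypothesis are known for power sums \cite{She1,KuV}, by other methods.

Section \ref{s:setup} collects the background on Chow forms and weakly Ulrich line bundles. Section \ref{s:proof} states the general theorem, reduces it to three results, and proves these in turn. Section \ref{s:examples} gives examples and compares sizes.

\section{Notation and Background}\label{s:setup}

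\subsection{Chow forms and symmetric arrangements}

Let $X$ be a smooth connected complex projective variety of dimension $n\geq1$, with a very ample line bundle $H$. Put
$$L=H^{\otimes d},\qquad W=H^0(X,L),\qquad V=(L^n),\qquad \rho=\dim W-n .$$
The systems $(f_0,\dots,f_n)\in E=W^{n+1}$ with a common zero on $X$ form an irreducible hypersurface. Its equation $\res$ is the Chow form of $X$ in Stiefel coordinates. Exact and tight formulas are defined as before. For $X=\PP^n$ we get the classical resultant. For the toric variety of a smooth polytope $Q$ we get the sparse resultant of $dQ$.

\begin{defn}
Let $K$ be a field of characteristic zero and $R=\overline K[x_1,\dots,x_s]$. A \emph{symmetric arrangement of type $(V,\rho)$} over $K$, where $\rho\le V$, is a set of linear forms $z_1,\dots,z_V\in R$ with two properties. Any $\rho$ of them are linearly independent, and ${\rm Gal}(\overline K/K)$ permutes them through the full symmetric group.
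\end{defn}

Given such an arrangement we write
$$\Phi=z_1\cdots z_V,\qquad R_i=R/(z_i),\qquad R_{ij}=R/(z_i,z_j).$$
Let $K'$ be the field over which $z_1$ and $z_2$ are both defined. Then the images of $z_3,\dots,z_V$ in $R_{12}$ form a symmetric arrangement of type $(V-2,\rho-2)$ over $K'$.

Now let $K$ be the field of rational functions in the coefficients of $f_1,\dots,f_n$, and let the $x_i$ be the coefficients of $f_0$. Over $\overline K$ the sections $f_1,\dots,f_n$ have $V$ simple common zeros $\xi_1,\dots,\xi_V$. Fix $0\ne g\in W$ and put $z_i=(f_0/g)(\xi_i)$.

\begin{prop}\label{p:poisson}
The forms $z_i$ are a symmetric arrangement of type $(V,\rho)$ over $K$, and $\res=c\,\Phi$ with $c\in K^\ast$.
\end{prop}

The factorization is the Poisson formula \cite{GKZ}. The rest is the monodromy theorem and the general position theorem \cite[Chapter III.1]{ACGH}, applied to a general curve section of $X$.

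\subsection{Weakly Ulrich line bundles}

Let $Y\subset E\times X$ be the set of pairs consisting of a system and one of its zeros. It is a vector bundle over $X$, and the projection $\pi:Y\to E$ is birational onto the hypersurface $\res=0$. We use the same letter for a line bundle on $X$ and for its pull-back to $Y$. The following is proved in \cite{ES}; see also \cite[Chapter 3]{GKZ} and \cite[Theorem 5.1.2]{Wey}.

\begin{prop}\label{p:weyman}
For a line bundle $\F$ on $X$, the complex $R\pi_*\F$ is represented by a complex $B$ of free $\O_E$-modules with
$$B^k=\bigoplus_{j-l=k}H^j(X,\F\otimes L^{-l})\otimes\textstyle\bigwedge^l\CC^{n+1}\otimes\O_E .$$
The differentials are ${\rm GL}_{n+1}$-equivariant and vanish at $0\in E$. The determinant of $B$ is $\res$.
\end{prop}

We call $\F$ \emph{weakly Ulrich} for $L$ if $B^k=0$ for $k\neq-1,0$. In that case
\begin{equation}\label{e:wu}
H^0(X,\F\otimes L^{-2})=0\qquad\text{and}\qquad H^n(X,\F\otimes L^{-(n-1)})=0 ,
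\end{equation}
and the only differential of $B$ is an exact formula. By equivariance under scaling $f_0$, this formula is tight and its entries are at most linear in $f_0$. Its entries vanish at the origin, so its size is at most $\deg\res=(n+1)V$.

\subsection{Homogeneous matrices}

A matrix $M$ over $R$ is \emph{homogeneous} if there are integers $r_i$ and $c_j$, the \emph{weights} of the rows and columns, such that $M_{ij}$ is zero or a form of degree $c_j-r_i$. It then defines a graded map $\bigoplus R(-c_j)\to\bigoplus R(-r_i)$. For an exact formula, the word homogeneous will always refer to the coefficients of $f_0$.

\begin{lem}\label{l:homog}
A tight exact formula can be replaced by a homogeneous exact formula of the same size, without increasing the degrees of the entries in $f_0$.
\end{lem}

\begin{proof}
The maximum over all permutations $\pi$ of $\sum_i\deg_{f_0}M_{i\pi(i)}$ equals $V$. By Egerv\'ary's duality theorem for the assignment problem \cite[Chapter 17]{Sch}, there are integers $r_i,c_j$ with $\deg_{f_0}M_{ij}\le c_j-r_i$ and $\sum c_j-\sum r_i=V$. Replace $M_{ij}$ by its part of degree $c_j-r_i$. The new determinant is the part of degree $V$ of $\det M$, which is all of $\det M$.
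\end{proof}

We will often use the following facts about finitely generated modules over $R$ or one of its localizations.
\begin{itemize}
\item[(F1)] The associated primes of a module of projective dimension at most $k$ have height at most $k$.
\item[(F2)] If $0\to C\to A\to A'\to T\to0$ is exact, with ${\rm pd}\,A\le1$ and ${\rm pd}\,A'\le2$, then $\Ext^2(C,R)\cong\Ext^4(T,R)$.
\end{itemize}
The first follows from the Auslander--Buchsbaum formula. For the second, both sides are isomorphic to $\Ext^3$ of the image of $A\to A'$.

\section{Proof of Theorem \ref{thm1}}\label{s:proof}

We prove the following more general statement.

\begin{thm}\label{thm2}
Suppose that $d\ge2n+1$ and $\rho\ge2\log_2V+6$; both hold for large $d$. If $X$ has a weakly Ulrich line bundle for $L$, there is a tight exact formula of size at most $(n+1)V$, with entries at most linear in $f_0$. If it has none, then every tight exact formula of size $m$, with entries of degree at most $e$ in $f_0$, satisfies the following.
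\begin{enumerate}
\item[(a)] If $d$ is a power of a prime $p>e$, then $m\ge V\min(d^n,\rho)/(2e)$.
\item[(b)] If $d$ is sufficiently large and $e\le V/2$, then $m\ge c_nV^{1.475}/e$, where $c_n>0$ depends only on $n$.
\end{enumerate}
\end{thm}

There are three ingredients, proved in Sections \ref{ss:glue}--\ref{ss:rows}. By a \emph{representation} of a symmetric arrangement over $K$ we mean a homogeneous square matrix over $K[x_1,\dots,x_s]$ whose determinant lies in $K^\ast\Phi$. Its cokernel will always be taken over $R$.

\begin{thm}\label{t:coker}
Let $C$ be the cokernel of a representation of a symmetric arrangement with $\rho\ge2\log_2V+6$. Up to a shift in degree, either $C\cong\bigoplus_iR_i$ or $C\cong R/(\Phi)$.
\end{thm}

\begin{prop}\label{p:split}
Let $d\ge2n+1$. If some homogeneous exact formula for $\res$ has cokernel $\bigoplus_iR_i$ over $R$, then $X$ has a weakly Ulrich line bundle for $L$.
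\end{prop}

\begin{thm}\label{t:rows}
Let $M$ be a representation of a symmetric arrangement, with entries of degree at most $e$ and cokernel $R/(\Phi)$, generated in degree $0$. Let $q>1$ be a power of a prime $p$, and suppose that $V=tq+\delta$ with $t\ge1$ and $0\le\delta<\rho$. Let $I\subset\{1,\dots,V-1\}$ be a set of $e$ consecutive integers such that $p\nmid r-j$ for all $r\in I$ and $0\le j\le\delta$. Then the number of rows of $M$ with weight in $I$ is at least
$$\frac{\min(q,\rho-\delta)}{\delta+1}.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound was noted after Proposition \ref{p:weyman}. Suppose there is no weakly Ulrich line bundle. By Lemma \ref{l:homog} we may take $M$ homogeneous, so that it is a representation of the arrangement of Proposition \ref{p:poisson}. By Theorem \ref{t:coker} and Proposition \ref{p:split}, its cokernel is $R/(\Phi)$ after a shift of the weights. We apply Theorem \ref{t:rows} to many disjoint intervals $I$.

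For (a) take $q=d^n$, which divides $V$, and $\delta=0$. The set $\{1,\dots,V-1\}$ contains $V/p$ blocks of $p-1$ consecutive integers prime to $p$. Each block contains $\lfloor (p-1)/e\rfloor\ge p/(2e)$ disjoint intervals of length $e$. Each interval accounts for at least $\min(d^n,\rho)$ rows.

For (b) we use the theorem of Baker, Harman and Pintz \cite{BHP}: for large $V$ there is a prime $p\le V$ with $\delta=V-p\le V^{0.525}$. Take $q=p$. Since $\rho/V\to1/n!$, for large $d$ we have $\min(p,\rho-\delta)\ge V/(2\,n!)$ and $p-1-\delta\ge V/2$. So $\{\delta+1,\dots,p-1\}$ contains at least $V/(4e)$ disjoint intervals of length $e$. Each accounts for at least $V^{0.475}/(4\,n!)$ rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $X=\PP^n$, so that $\rho=\binom{n+d}{n}-n$. For $\F=\O(j)$, conditions (\ref{e:wu}) say that $(n-1)d-n\le j\le 2d-1$. This forces $(n-3)d\le n-1$, which is false. So there is no weakly Ulrich line bundle. Since $d\ge9$ and $n\geq4$,
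$$\rho\ge n(d-1)+1\ge 2n\log_2d+6 .$$
Moreover $\binom{n+d}{n}\ge (d^n+nd^{n-1})/n!\ge d^n/n!+n$, so $\rho\ge V/n!$. Now apply Theorem \ref{thm2}.
\end{proof}

\subsection{Cokernels on symmetric arrangements}\label{ss:glue}

Here we prove Theorem \ref{t:coker}. Let $C$ be the cokernel of a representation of a symmetric arrangement with $\rho\ge5$. It is killed by $\Phi$, it has projective dimension one, and it has rank one along each hyperplane.

Let $C_i$ be the double dual of $C/z_iC$ over $R_i$. This is a graded reflexive module of rank one over a polynomial ring, so it is free. The Galois group permutes the $C_i$, so their generators all have the same degree. We shift the grading to make this degree $0$, and choose generators to identify $C_i$ with $R_i$. By (F1) the natural map $C\to\bigoplus R_i$ is injective. Let $Q$ be its cokernel.

\begin{lem}\label{l:glue}
If $Q\ne0$, there is an integer $\gamma\ge0$, and for each pair $i\neq j$ there are coprime nonzero forms $g_{ij},g_{ji}\in R_{ij}$ of degree $\gamma$, such that
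\begin{equation}\label{e:glue}
C=\Big\{(s_i)\in\bigoplus R_i\ :\ g_{ji}s_i=g_{ij}s_j\ \text{ in } R_{ij}\ \text{ for all } i\neq j\Big\}.
\end{equation}
In this case $Q$ has codimension $2$ and multiplicity $\binom V2$.
\end{lem}

\begin{proof}
We have ${\rm pd}\,Q\le2$. At a prime containing exactly one $z_i$, the module $C$ is maximal Cohen--Macaulay over the regular ring $R_i$. It is therefore free, and $Q$ vanishes there. By (F1), every associated prime of $Q$ has the form $\mathfrak p=(z_i,z_j)$. Thus $Q$ embeds in the sum of its localizations at these primes.

Such a $\mathfrak p$ contains no third form $z_k$. The ring $(R_i)_{\mathfrak p}$ is a discrete valuation ring, so $C_{\mathfrak p}\to(C_i)_{\mathfrak p}$ is onto. Hence $Q_{\mathfrak p}$ is a quotient of $(R_j)_{\mathfrak p}$, and likewise of $(R_i)_{\mathfrak p}$. It follows that $Q_{\mathfrak p}$ is either zero or the fraction field of $R_{ij}$. The Galois group is transitive on pairs, so if $Q\neq0$ the second case holds for every pair.

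The images of the generators of $R_i$ and $R_j$ in $Q_{\mathfrak p}$ are then nonzero, and their ratio is a homogeneous rational function of degree $0$. Writing it in lowest terms gives (\ref{e:glue}). By symmetry the degree $\gamma$ does not depend on the pair.
\end{proof}

When $Q\ne0$ we say that $C$ is \emph{glued}, with \emph{gluing degree} $\gamma$. We must show that a glued module is cyclic.

\begin{lem}\label{l:degree}
Let $C$ be glued. If $C$ has a nonzero element of degree $a<V-1$, then $\gamma\le a$. Moreover $\gamma\le(V-1)/2$.
\end{lem}

\begin{proof}
Let $(s_i)$ be such an element, and choose $i$ with $s_i\neq0$. The $V-1$ forms $z_j$, $j\neq i$, are pairwise coprime in $R_i$, so one of them does not divide $s_i$. Then $s_i$ is nonzero in $R_{ij}$, and by (\ref{e:glue}) it is divisible there by $g_{ij}$. So $\gamma\le a$.

Write the Hilbert series of $C$ and $Q$ as $h(t)/(1-t)^{s-1}$ and $k(t)/(1-t)^{s-2}$. Then $h(t)=V-(1-t)k(t)$, so $h(1)=V$ and $h'(1)=k(1)=\binom V2$. Since $C$ is Cohen--Macaulay, $h$ has nonnegative coefficients. Its lowest term therefore has degree at most $(V-1)/2$, and $C$ has a nonzero element of that degree.
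\end{proof}

\begin{lem}\label{l:zero}
If $C$ is glued and $\gamma=0$, then $C\cong R/(\Phi)$.
\end{lem}

\begin{proof}
The conditions in (\ref{e:glue}) read $s_i=\lambda_{ij}s_j$, with nonzero constants $\lambda_{ij}$. The products $\lambda_{ij}\lambda_{jk}\lambda_{ki}$ do not depend on the choice of generators of the $C_i$. By symmetry, either all of these products equal $1$ or none does.

Suppose that none does. Localize at $\mathfrak q=(z_1,z_2,z_3,z_4)$, which contains no other $z_k$. We get an exact sequence
$$0\to C_{\mathfrak q}\to\bigoplus_{i\le4}(R_i)_{\mathfrak q}\to\bigoplus_{i<j\le4}(R_{ij})_{\mathfrak q}\to T\to0 .$$
Here $T\ne0$, because the middle map goes from a module with four generators to one that needs six.

A prime strictly contained in $\mathfrak q$ contains at most three of the $z_i$. Over its residue field the middle map is onto. This is clear when it contains at most two. When it contains three, the map is a $3\times3$ matrix whose determinant is a unit times $1-\lambda_{ij}\lambda_{jk}\lambda_{ki}$. So $T$ has finite length, and $\Ext^4(T,R_{\mathfrak q})\ne0$. By (F2) this contradicts ${\rm pd}\,C=1$.

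All the products are therefore $1$, and we can rescale the generators to make every $\lambda_{ij}=1$. Then $(1,\dots,1)$ generates a copy of $R/(\Phi)$ in $C$. The quotient has projective dimension at most $2$ and vanishes at all primes of height at most $2$. It is zero by (F1).
\end{proof}

A positive gluing degree produces a representation of a smaller arrangement, by the next lemma.

\begin{lem}\label{l:descend}
If $C$ is glued and $\gamma>0$, then $\Phi'=z_3\cdots z_V$ lies in the ideal $(g_{12},g_{21})$ of $R_{12}$.
\end{lem}

\begin{proof}
Let $P\subset R_1\oplus R_2$ be the module of pairs with $g_{21}s_1=g_{12}s_2$ in $R_{12}$, and let $T=R_{12}/(g_{12},g_{21})$. The sequence
$$0\to P\to R_1\oplus R_2\to R_{12}\to T\to0$$
is exact, and $T$ is a complete intersection of codimension $4$. By (F2), $\Ext^2(P,R)\cong T$ up to a shift.

By (\ref{e:glue}), the rule $(s_1,s_2)\mapsto(\Phi's_1,\Phi's_2,0,\dots,0)$ maps $P$ into $C$. Its composite with the projection $C\to P$ is multiplication by $\Phi'$. As $\Ext^2(C,R)=0$, we conclude that $\Phi'$ kills $\Ext^2(P,R)\cong T$.
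\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coker}]
We prove the following claim by induction on $k$, for all fields and all symmetric arrangements at once:
\begin{quote}
If $\rho\ge2k+6$, and $C$ is glued with $\gamma<2^k$ and $\gamma\le V-4$, then $\gamma=0$.
\end{quote}
By Lemma \ref{l:degree} the claim applies with $k=\lfloor\log_2V\rfloor$, and then Lemma \ref{l:zero} gives the theorem.

The case $k=0$ is trivial. Let $k\ge1$, so that $V\ge8$, and suppose $\gamma>0$. Put $g=g_{12}$, $g'=g_{21}$, $R'=R_{12}$ and $V'=V-2$. We may take $g$ and $g'$ to be defined over the field $K'$ of $z_1$ and $z_2$. By Lemma \ref{l:descend} there are forms $u,u'$ over $K'$ with $\Phi'=gu+g'u'$ in $R'$. The matrix
$$\begin{pmatrix} g'&u\\ -g&u'\end{pmatrix}$$
is a representation of the arrangement $z_3,\dots,z_V$, which has type $(V',\rho-2)$ over $K'$. Its cokernel is $C'=(g,g')/(\Phi')$. This module is not cyclic, because $g$ and $g'$ are linearly independent forms of the same degree $\gamma<V'$.

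A form that vanishes in every $R'_{ij}$ is divisible in each $R'_i$ by $V'-1$ coprime linear forms. If its degree is less than $V'-1$, it vanishes in each $R'_i$ and so is zero. Since $\gamma<V'-1$, the form $g$ is nonzero in some $R'_{ij}$, and by symmetry in all of them. So $C'$ agrees with $R'/(\Phi')$ at each prime $(z_i,z_j)$. In particular $C'$ is glued. Let $\gamma'$ be its gluing degree.

Let $h_i$ be the greatest common divisor of $g$ and $g'$ in $R'_i$. Its degree $b$ does not depend on $i$, and $h_i$ generates $C_i'$. In terms of these generators the gluing conditions for $C'$ are $h_is_i=h_js_j$ in $R'_{ij}$. Here $h_i$ and $h_j$ are nonzero, since they divide $g$. Hence $\gamma'\le b$.

After the shift that puts the $h_i$ in degree $0$, the element $g\in C'$ has degree $\gamma-b$. So Lemma \ref{l:degree} gives $\gamma'\le\gamma-b$. Adding the two inequalities,
$$\gamma'\le\gamma/2 .$$
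Thus $\gamma'<2^{k-1}$ and $\gamma'\le(V-4)/2\le V'-4$. By induction $\gamma'=0$, and by Lemma \ref{l:zero} the module $C'$ is cyclic. This is a contradiction.
\end{proof}

\subsection{Split cokernels}

We now let $f_1,\dots,f_n$ vary again.

\begin{proof}[Proof of Proposition \ref{p:split}]
Let $\C$ be the cokernel of the formula, as a sheaf on $E$. It has projective dimension one, and it is torsion free of rank one on the hypersurface $\res=0$.

Let $Z\subset E$ be the closed set of systems with infinitely many zeros. For such a system, some $f_i$ vanishes on a positive dimensional component of the zero set of $f_0,\dots,f_{i-1}$. Vanishing on a given curve imposes at least $d+1$ linear conditions on $W$. Hence
$${\rm codim}_E\,Z\ge d+1\ge2n+2,\qquad {\rm codim}_Y\,\pi^{-1}(Z)\ge d-n\ge2 .$$
Over $E^\circ=E\setminus Z$ the map $\pi$ is finite.

We first show that $\C$ is a $\pi_*\O_Y$-module on $E^\circ$. Let $\C'=\pi_*\O_Y\cdot\C$, taken inside the generic stalk of $\C$. Let $\Sigma$ be the set of systems that vanish on some subscheme of $X$ of length two. Outside $\Sigma$ the map $\pi$ is a closed immersion, so $\C'/\C$ is supported in $\Sigma$.

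The set $\Sigma$ is the image of a vector bundle over ${\rm Hilb}^2(X)$, so it is irreducible. It has codimension at least two in $E$, and it dominates the space of $(f_1,\dots,f_n)$. Over the geometric generic point of that space, $\pi_*\O_Y$ becomes $\prod R_i$ and $\C$ becomes $\bigoplus R_i$. So $\C'=\C$ at the generic point of $\Sigma$, and the support of $\C'/\C$ has codimension at least three. Along this support $\C$ has depth at least two and $\C'$ has depth at least one. Therefore $\C'=\C$.

Thus on $E^\circ$ the sheaf $\C$ is the push-forward of a maximal Cohen--Macaulay sheaf of rank one on $\pi^{-1}(E^\circ)$. As $Y$ is smooth, this is a line bundle, and it extends to $Y$. As $Y$ is a vector bundle over $X$, the extension comes from a line bundle $\F$ on $X$. By the two codimension bounds, sections of $\C$ and of $\pi_*\F$ extend uniquely across $Z$. So $\C\cong\pi_*\F$ on all of $E$.

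Let $B$ be the complex of Proposition \ref{p:weyman}. The natural map $\pi_*\F\to R\pi_*\F$ lifts to a map of complexes
$$\big[\,\O_E^m\xrightarrow{\ M\ }\O_E^m\,\big]\longrightarrow B,$$
with the source placed in degrees $-1$ and $0$. Its cone is a complex of free modules in degrees $-n-1,\dots,n$, with cohomology supported in $Z$. The length $2n+1$ of the cone is less than the codimension of $Z$. By the acyclicity lemma and (F1), the cone is exact.

Now restrict to $0\in E$. There the differentials of $B$ vanish, while the cohomology lies in degrees $-1$ and $0$. So $B^k=0$ for all other $k$, and $\F$ is weakly Ulrich.
\end{proof}

\subsection{Counting rows}\label{ss:rows}

Theorem \ref{t:rows} follows at once from the next two lemmas, with $I=\{a-e+1,\dots,a\}$.

\begin{lem}
Let $M$ be as in Theorem \ref{t:rows}. There are forms $P_i$ over $K$, of degree $r_i$ or zero, such that for every $0\le a<V$
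$$\Phi\in\big(P_i\ :\ a-e<r_i\le a\big).$$
\end{lem}

\begin{proof}
The number of generators and the annihilator are compatible with field extension, so the cokernel of $M$ over $K[x]$ is $K[x]/(\Phi)$. Let $P_i$ be a form of degree $r_i$ representing the image of the $i$-th basis vector. Then $\sum_iP_iM_{ij}$ is a multiple of $\Phi$ of degree $c_j$, so
\begin{equation}\label{e:col}
\sum_iP_iM_{ij}=0\qquad\text{if }c_j<V .
\end{equation}
Some row $i_0$ has weight $0$ and $P_{i_0}\neq0$. We may assume $P_{i_0}=1$. Since $\Phi$ kills the cokernel, there is a vector $v$ such that $Mv$ is $\Phi$ times the $i_0$-th basis vector. Hence
$$\Phi=\sum_{r_i\le a}P_i\,(Mv)_i=\sum_jv_j\sum_{r_i\le a}P_iM_{ij}.$$
A nonzero entry $M_{ij}$ has $c_j-e\le r_i\le c_j$. If $c_j\le a$, the inner sum therefore contains all the nonzero terms of (\ref{e:col}), and it vanishes. If $c_j>a$, it involves only rows with $r_i>a-e$.
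\end{proof}

\begin{lem}
Let $p$, $q$ and $\delta$ be as in Theorem \ref{t:rows}. Suppose that $\Phi\in(P_1,\dots,P_w)$, where the $P_i$ are forms over $K$ and $p\nmid\deg P_i-j$ for $0\le j\le\delta$. Then $(\delta+1)w\ge\min(q,\rho-\delta)$.
\end{lem}

\begin{proof}
Let $\sigma$ be a permutation of the $z_i$ that moves $z_1,\dots,z_{tq}$ in $t$ cycles of length $q$ and fixes the other $\delta$ forms. Replace $K$ by the finite extension whose absolute Galois group is the preimage of $\langle\sigma\rangle$.

The $\delta$ fixed forms are now defined over $K$, and we may take them to be coordinates. Set all of them equal to one variable $y$, and write $P_i=\sum_jy^jP_{ij}$. Let $\bar z_i$ be the restriction of $z_i$ to $y=0$. Comparing coefficients of $y^\delta$ in an identity $\Phi=\sum P_iQ_i$ gives
\begin{equation}\label{e:ideal}
\bar z_1\cdots\bar z_{tq}\in\big(P_{ij}\ :\ 1\le i\le w,\ 0\le j\le\delta\big).
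\end{equation}
If $\delta=0$ this step does nothing. Any $\rho-\delta$ of the forms $\bar z_1,\dots,\bar z_{tq}$ are linearly independent.

Put $k=(\delta+1)w$, and suppose that $k<\min(q,\rho-\delta)$. Restrict to a general linear space $\PP^k$ defined over $K$. Any $k+1$ of the $\bar z_i$ remain independent on it, so each point of $\PP^k$ lies on at most $k$ of the hyperplanes $\bar z_i=0$.

The $P_{ij}$ form a section of the rank $k$ bundle $\bigoplus\O(\deg P_i-j)$ on $\PP^k_K$. Let $S$ be its zero scheme, which may have any dimension. The localized top Chern class \cite[Proposition 14.1]{Ful} is the class of a zero-cycle on $S$, defined over $K$, of degree $\prod_{i,j}(\deg P_i-j)$. This number is prime to $p$. So $S$ has a closed point of degree prime to $p$.

On the other hand, by (\ref{e:ideal}) every geometric point of $S$ lies on at least one of the hyperplanes. The set of hyperplanes through it is thus nonempty and has fewer than $q$ elements. Such a set is not stable under $\sigma$, so its orbit under the $p$-group $\langle\sigma\rangle$ has size divisible by $p$. The Galois orbit of the point maps equivariantly onto this orbit. Hence every closed point of $S$ has degree divisible by $p$, a contradiction.
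\end{proof}

\section{Examples and sizes of resultant matrices}\label{s:examples}

\subsection{Branching programs}

Tight formulas with $e=1$ always exist. Take a directed graph with layers $0,\dots,V$, having one vertex in layer $0$ and one in layer $V$. Label the edges from each layer to the next by linear forms in $f_0$, with coefficients that are polynomials in $f_1,\dots,f_n$. Suppose that the sum over all paths of the product of the labels is $\res$. Such a graph can be made, for example, with one path for each monomial in $f_0$.

Identify the two end vertices, and put a loop with label $1$ at every other vertex. The adjacency matrix then has determinant $\pm\res$, and every nonzero term in its expansion has degree $V$ in $f_0$. This matrix has corank one at $f_0=0$, so its cokernel over $R$ is $R/(\Phi)$. Theorem \ref{t:rows} therefore bounds the widths of the layers, in every dimension $n$.

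\begin{exmp}
Let $n=1$ and let $d$ be prime, so that $V=\rho=d$. Sylvester's matrix has size $2d$. In contrast, each of the $d-1$ inner layers of a graph as above has at least $d$ vertices.
\end{exmp}

\begin{exmp}
The quadratic order given by Theorem \ref{t:rows} is best possible over $K$. View $z=(z_1,\dots,z_V)$ as a linear form with values in the $V$-dimensional $K$-algebra of functions on the roots. Le Verrier's recursion
$$b_0=1,\qquad b_j=\tfrac1j\,{\rm Tr}(zb_{j-1})-zb_{j-1}$$
gives $\Phi={\rm Tr}(zb_{V-1})/V$. Indeed, the $i$-th coordinate of $b_j$ is the $j$-th elementary symmetric function of the forms other than $z_i$. In a $K$-basis the recursion is a graph with at most $V$ vertices in each layer. It gives a representation of size at most $V^2$ with cokernel $R/(\Phi)$.
\end{exmp}

\subsection{Three variables and four}

\begin{exmp}
Take $d=11$. In three variables $V=1331$, and there is an exact formula of size at most $4V=5324$.

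In four variables $V=14641$ and $\rho=1361$. The resultant has total degree $73205$, and Macaulay's matrix, which has an extraneous factor, has size $\binom{55}{4}=341055$. There are $13310$ integers between $1$ and $V-1$ that are prime to $11$. So every tight exact formula with entries at most linear in $f_0$ has size at least
$$13310\cdot1361=18114910,$$
more than fifty times the size of Macaulay's matrix.
\end{exmp}

\begin{exmp}
Let $X$ have Picard number one and dimension $n\ge4$. By Kodaira vanishing and Riemann--Roch, there is a $t_0$ such that every line bundle numerically equivalent to $tH$ with $t\ge t_0$ has a section. Write $K_X\equiv\kappa H$. If $\F\equiv tH$ is weakly Ulrich, then (\ref{e:wu}) and Serre duality give
$$t-2d<t_0\qquad\text{and}\qquad \kappa-t+(n-1)d<t_0 .$$
So $(n-3)d<2t_0-\kappa$. The lower bounds of Theorem \ref{thm2} therefore hold for $X$ and all large $d$.
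\end{exmp}

\section{Conclusion}

Among tight formulas with entries of bounded degree, the linear size achieved in \cite{Khe2,Khe3} cannot be achieved in general in four or more variables. For dilates of a smooth polytope by large prime powers, the smallest tight formula with entries at most linear in $f_0$ has either linear size or at least quadratic size. The existence of a weakly Ulrich line bundle decides which.

Two restrictions remain. First, we obtain the exponent $2$ only when $d$ is a prime power. For other $d$ the loss comes from the distance between $V$ and the nearest smaller prime. Second, we have not removed the hypothesis of tightness. Our results leave open the existence of a small matrix whose determinant becomes the resultant only after terms of too high a degree, in every one of the $f_i$, cancel in the expansion.

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Vol. I}, Springer, 1985.

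\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.

\bibitem{BD} I. Burban and Y. Drozd, Maximal Cohen--Macaulay modules over non-isolated surface singularities and matrix problems, arXiv:1002.3042.

\bibitem{CKSV} P. Chatterjee, M. Kumar, A. She and B. L. Volk, A quadratic lower bound for algebraic branching programs and formulas, arXiv:1911.11793.

\bibitem{CZ} Q. Chen and Y. Zhao, Lower bounds on the strength of the determinant, arXiv:2607.21015.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Resultants and Chow forms via exterior syzygies, with an appendix by J. Weyman, \emph{J. Amer. Math. Soc.} 16 (2003), 537--579.

\bibitem{Ful} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

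\bibitem{GGIL} F. Gesmundo, P. Ghosal, C. Ikenmeyer and V. Lysikov, Degree-restricted strength decompositions and algebraic branching programs, arXiv:2205.02149.

\bibitem{KK} E. Kaltofen and P. Koiran, Expressing a fraction of two determinants as a determinant, \emph{Proc. ISSAC 2008}, 141--146.

\bibitem{KV} D. Kerner and V. Vinnikov, Determinantal representations of singular hypersurfaces in $\PP^n$, arXiv:0906.3012.

\bibitem{Khe2} A. Khetan, The resultant of an unmixed bivariate system, \emph{J. Symbolic Comput.} 36 (2003), 425--442.

\bibitem{Khe3} A. Khetan, Exact matrix formula for the unmixed resultant in three variables, \emph{J. Pure Appl. Algebra} 198 (2005), 237--256.

\bibitem{Kum} M. Kumar, A quadratic lower bound for homogeneous algebraic branching programs, \emph{Comput. Complexity} 28 (2019), 409--435.

\bibitem{KuV} M. Kumar and B. L. Volk, A quadratic lower bound on determinantal complexity, arXiv:2609.34462.

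\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{She1} K. Sheshadri, A fully Lean-verified quadratic lower bound on the border determinantal complexity of $x_1^n+\cdots+x_n^n$ over $\CC$, including the symmetric and exact models, arXiv:2606.13628.

\bibitem{She2} K. Sheshadri, Determinant boundaries and gaps in determinantal complexity, arXiv:2611.03554.

\bibitem{Wey} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\bibitem{WZ} J. Weyman and A. Zelevinsky, Determinantal formulas for multigraded resultants, \emph{J. Algebraic Geom.} 3 (1994), 569--597.

\end{thebibliography}

\end{document}
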